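\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\del}{\operatorname{del}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Generalized flows and token swapping]{Generalized flows and the asymptotics of token swapping on grids and trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the least number of swaps along the edges of a graph that realize a given permutation of its vertices. We relax this problem to a linear program over measures on paths, in which opposite traffic on an edge is paid for only once. We prove that on the grid of side $n$ in dimension $d\ge2$ the relaxation is exact up to $O(n^{d+3/4})$, for every permutation. This yields an approximation scheme with a lower order additive term, a continuum limit, and the asymptotic diameter $\frac d4n^{d+1}$ of the associated Cayley graph. The same construction determines the asymptotic diameter for almost all transposition trees. It also shows that the diameter of the symmetric group with respect to transpositions of span at most $m$ is $(\frac14+o(1))n^2/m$ whenever $m$ and $n/m$ tend to infinity.
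\end{abstract}

\maketitle

\section{Introduction}

Let every vertex of a graph carry one token, and call a \emph{swap} the exchange of the tokens at the two ends of an edge. We are concerned with the following problem.

\begin{problem}[Token swapping]\label{prob:swap}
Let $G=(V,E)$ be a finite connected graph and $\pi$ a permutation of $V$. Find the least number $|\pi|$ of swaps which bring the token starting at $v$ to $\pi(v)$, for all $v\in V$.
\end{problem}

The number $|\pi|$ is the word length of $\pi$ with respect to the transpositions given by the edges. Hence $\delta(G):=\max_\pi|\pi|$ is the diameter of a Cayley graph of the symmetric group. Problem \ref{prob:swap} is solved exactly on paths, cycles, stars, cliques and a few related graphs; see \cite{Jerrum,Yamanaka} and the survey in \cite{Biniaz}. It is APX-hard in general \cite{Miltzow}, and NP-hard even on trees \cite{Aichholzer}.

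The standard lower bound is half the total displacement $\Delta(\pi):=\sum_v\dist(v,\pi(v))$. To approach it, almost every swap must advance both of its tokens. The question is therefore how far the journeys of the tokens can be synchronized. On a path the answer is negative: the reversal of $n$ tokens costs about twice the bound. For grids, for powers of a path and for typical trees, the known estimates leave a constant factor undetermined, both for $|\pi|$ and for $\delta(G)$.

\subsection{Contributions}
We introduce a convex relaxation of problem \ref{prob:swap}, whose value is denoted by $\Lambda(\pi)$, and a method for converting its solutions into swap sequences with almost no loss. We obtain the following results.
\begin{itemize}
\item On the grid of side $n$ in dimension $d\ge2$ we have $|\pi|=\Lambda(\pi)+O(n^{d+3/4})$ for every $\pi$ (theorem \ref{th:grid}). A randomized polynomial time algorithm has ratio $1+o(1)$ on all instances whose average displacement is much larger than $n^{2/(d+2)}\sqrt{\log n}$. Moreover, $|\pi|/n^{d+1}$ converges to an explicit convex functional of the joint law of the initial and final positions (theorem \ref{th:limit}).
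\item For this grid $\delta(G)=\frac d4n^{d+1}+O(n^{d+3/4})$, and the mean of $|\pi|$ is $\frac d6n^{d+1}+O(n^{d+3/4})$ (corollary \ref{cor:diam}). Thus an $n\times n$ array can always be sorted by $(\frac12+o(1))n^3$ adjacent swaps, and the constant $\frac12$ is optimal.
\item Every permutation of $n$ letters is a product of $(\frac14+o(1))n^2/m$ transpositions $(i\,j)$ with $|i-j|\le m$, provided $m\to\infty$ and $n/m\to\infty$. The constant $\frac14$ is optimal (theorem \ref{th:span}).
\item For a class of trees which includes uniformly random trees, $\delta(G)$ is asymptotic to the sum of the distances to a centroid (theorem \ref{th:trees} and corollary \ref{cor:random}).
\end{itemize}
These statements are asymptotic. We do not obtain exact diameters, the sharp constant for a fixed span $m$, or a ratio $1+\eps$ on instances with small displacement.

\subsection{The displacement bound and approximation algorithms}
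Miltzow, Narins, Okamoto, Rote, Thomas and Uno \cite{Miltzow} proved that $\Delta(\pi)/2\le|\pi|\le2\Delta(\pi)$ on every graph. This gives a $4$-approximation, and to our knowledge no better ratio has been published for grids. On trees the ratio $2$ is known \cite{AK,Yamanaka}. Hiken and Wein \cite{HW} proved barriers to improving the ratio $4$ on general graphs by existing methods. On grids the displacement does not determine the leading order of $|\pi|$ (see section \ref{sec:examples}), so a stronger lower bound is needed there.

\subsection{Diameters of transposition Cayley graphs}
For the $n\times n$ grid, the three-phase routing of Alon, Chung and Graham \cite{ACG}, with bubble sort in rows and columns, gives $\delta(G)\le\frac32n^3$. The displacement gives $\delta(G)\ge(\frac12-o(1))n^3$.

The diameter $\delta(n,m)$ for transpositions of span at most $m$ was studied for $m=2$ in \cite{HV,Feng}, and for general $m$ by Huang, Li, Li and Sze \cite{Huang}. The latter computed it for $m\ge(n-1)/2$ and left the range $1<m<(n-1)/2$ open. There their recursions give $\delta(n,m)\le n^2/(2m)+O(n)$.

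The problem for trees goes back to Akers and Krishnamurthy \cite{AK}, and computing the diameter is recorded as open in \cite{Aichholzer}. For the trees considered here, the bound of \cite{AK} is asymptotically twice the true value.

\subsection{The sliding puzzle and packet routing}
The closest earlier result we know concerns the $n\times n$ sliding puzzle, in which every move involves the empty square. Zhong \cite{Zhong} gave an approximation algorithm for it with additive error $O(n^{2.75})$, and deduced the asymptotics of its worst and average cases. Our corollary \ref{cor:diam} is an analogue for token swapping. The additional difficulty is that a swap moves two tokens, which must meet and must be travelling in opposite directions.

Our construction borrows three classical devices: the odd--even transposition network \cite{Knuth}, randomized rounding of flows \cite{RT}, and random initial delays \cite{LMR}.

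\subsection{Generalized flows and opposite traffic}
Replacing a rearrangement by a measure on paths is the idea of Brenier's relaxation of the least action principle for incompressible fluids \cite{Brenier}, from which we take the term \emph{generalized flow}. Theorem \ref{th:grid} has the same role as Shnirelman's approximation theorem for that relaxation \cite{Shnirelman}, although the cost and the proof are different. The objective function we use is known in wireless network coding as the cost of \emph{reverse carpooling} \cite{EHK}. The fact behind the lower bound is that a swap crosses its edge once in each direction. It is also used in \cite{CP}, to bound the depth of parallel swap sequences.

\subsection{Structure of the paper}
Section \ref{sec:notation} collects notation and the results we quote. Section \ref{sec:relax} defines the relaxation and its dual. In section \ref{sec:realize} we prove the main estimate, which realizes a generalized flow by swaps on any graph with a suitable system of hubs. We apply it to grids in section \ref{sec:grid}, to transpositions of bounded span in section \ref{sec:span}, and to trees in section \ref{sec:trees}. Section \ref{sec:examples} contains two examples, and section \ref{sec:outlook} lists some remaining questions.

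\section{Notation and preliminaries}\label{sec:notation}

\subsection{Graphs and swaps}
Throughout, $G=(V,E)$ is connected, $N=|V|$, and $D$ is the diameter of $G$. An \emph{arc} is an edge with an orientation, and $\bar a$ is the reverse of the arc $a$. Paths are simple, whereas walks need not be. Tokens are named after their initial vertices. Logarithms are natural.

Two tokens at distance $j$ can be \emph{exchanged} by $2j-1$ swaps along a geodesic, in such a way that all other tokens end where they were. We also use the following result.

\begin{theorem}[{\cite[Section 3]{Miltzow}}]\label{th:miltzow}
For every $G$ and $\pi$ we have $\Delta(\pi)/2\le|\pi|\le2\Delta(\pi)$. A sequence of at most $2\Delta(\pi)$ swaps realizing $\pi$ can be found in polynomial time.
\end{theorem}

\subsection{Probabilistic background}
If $X$ is a sum of independent indicator variables with $\E X\le M$, and $0<\eps\le1$, Chernoff's bound states that
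\begin{equation}\label{eq:chernoff}
\mathbb P\big(X>(1+\eps)M\big)\le e^{-\eps^2M/3}.
\end{equation}
If $t_1,\dots,t_M$ are independent and uniform on $[0,1]$, the Dvoretzky--Kiefer--Wolfowitz inequality \cite{Massart} states that, for $\lambda>0$,
\begin{equation}\label{eq:dkw}
\mathbb P\Big(\sup_{0\le s\le1}\big|\#\{i:t_i\le s\}-Ms\big|>\lambda\Big)\le2e^{-2\lambda^2/M}.
\end{equation}
Finally, for a real matrix $(m_{uv})_{u,v\in V}$ and a uniformly random permutation $\pi$, Hoeffding's variance formula \cite{Hoeffding} implies
\begin{equation}\label{eq:hoeffding}
\operatorname{Var}\sum_vm_{v\pi(v)}\le\frac1{N-1}\sum_{u,v}m_{uv}^2 .
\end{equation}

\section{The generalized token swapping problem}\label{sec:relax}

A \emph{generalized flow} for $\pi$ is a family $\mu=(\mu_v)_{v\in V}$, where $\mu_v$ is a finitely supported probability measure on the walks from $v$ to $\pi(v)$. The \emph{load} $\mu(a)$ of an arc $a$ is the sum over $v$ of the expected number of traversals of $a$ under $\mu_v$. For an edge $e$ with arcs $a,\bar a$ we put
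\[
F_e(\mu):=\max\{\mu(a),\mu(\bar a)\},\qquad \A(\mu):=\sum_eF_e(\mu).
\]
Erasing loops increases no load, so we may always assume that $\mu$ is carried by paths.

\begin{problem}[Generalized token swapping]\label{prob:gen}
Find the minimum $\Lambda(\pi)$ of $\A(\mu)$ among the generalized flows for $\pi$.
\end{problem}

With one variable for each token and arc, and one variable bounding the two loads of each edge, this is a linear program of polynomial size. Its dual variables are \emph{tolls}, that is, functions $\ell$ from the arcs to $[0,1]$ with $\ell(a)+\ell(\bar a)=1$. We write $\dist_\ell(u,v)$ for the least total toll of a walk from $u$ to $v$. It satisfies the triangle inequality, and $\dist_\ell\le\dist$.

\begin{proposition}\label{prop:lower}
For every permutation $\pi$,
\begin{equation}\label{eq:lower}
\frac{\Delta(\pi)}2\le\Lambda(\pi)\le|\pi|,\qquad
\Lambda(\pi)=\max_\ell\sum_v\dist_\ell(v,\pi(v)),
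\end{equation}
and
\begin{equation}\label{eq:center}
\Lambda(\pi)\le\min_{c\in V}\sum_v\dist(v,c).
\end{equation}
\end{proposition}

\begin{proof}
The trajectories of the tokens in a swap sequence form a generalized flow. Both loads of an edge equal the number of swaps made on it, so $\Lambda(\pi)\le|\pi|$.

Next, $\A(\mu)=\max_\ell\sum_a\ell(a)\mu(a)$. The flows carried by paths and the tolls form two polytopes, so the minimax theorem gives the formula in \eqref{eq:lower}. Taking $\ell\equiv\frac12$ gives $\Lambda(\pi)\ge\Delta(\pi)/2$.

For \eqref{eq:center}, fix a geodesic $g_v$ from each $v$ to $c$. Send token $v$ along $g_v$ and then backwards along $g_{\pi(v)}$. Every $g_v$ is used once in each direction. Hence both loads of an edge equal the number of these geodesics containing it.
\end{proof}

\section{Realization of generalized flows by swaps}\label{sec:realize}

A generalized flow carries no information about time, while opposite traffic saves swaps only when it is simultaneous. We create simultaneity at a coarser scale. Tokens wait in small depots and cross long paths in large groups.

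\begin{definition}[Hub system]\label{def:hub}
Let $\kappa,B\ge1$ be integers, and let $b,r,R,\sigma$ satisfy $1\le r\le D$ and $b\le\min\{B,D\}$. A \emph{hub system} on $G$ with these parameters consists of a connected graph $H$ of maximum degree at most $\kappa$, with $|H|$ vertices, together with:
\begin{itemize}
\item a partition of $V$ into \emph{cells} $V_h$, indexed by the vertices of $H$, each of cardinality at most $\sigma$ and of diameter at most $R$ in $G$;
\item distinct \emph{hubs} $o_h\in V$ and \emph{depots} $X_h\subset V_h$, where $|X_h|=(4\kappa+1)B$ and $X_h$ lies within distance $r$ of $o_h$;
\item for each edge $e=hh'$ of $H$, a \emph{highway}, which is a path in $G$ from $o_h$ to $o_{h'}$ of length $b_e\le b$ meeting no depot.
\end{itemize}
\end{definition}

Let $h(v)$ denote the index of the cell containing $v$. A \emph{coarse flow} for $\pi$ is a family $\nu=(\nu_v)_{v\in V}$, where $\nu_v$ is a probability measure on the paths of $H$ from $h(v)$ to $h(\pi(v))$. Its loads and the numbers $F_e(\nu)$ and $\A(\nu)$ are defined as before, on $H$. Our main estimate is the following.

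\begin{proposition}[Realization]\label{prop:main}
Let $G$ have a hub system, let $\nu$ be a coarse flow for $\pi$, and let $0<\eps\le1$ satisfy $\eps^2B\ge30\log N$. Then
\begin{equation}\label{eq:main}
|\pi|\le(1+\eps)^2\sum_{e}\Big(b_e+16r+\frac{2b^2}B\Big)F_e(\nu)+6NR+C_\kappa|H|D\Big(\frac B\eps+\sqrt{\sigma\log N}\Big),
\end{equation}
where the sum is over the edges of $H$ and $C_\kappa$ depends only on $\kappa$.
\end{proposition}

The proof rests on two lemmas. The first moves $2B$ tokens across a highway of length $L$ using about $BL$ swaps, which is half their total displacement. It is proved in the appendix.

\begin{lemma}[Batch exchange]\label{lem:batch}
Let $P$ be a path from $o$ to $o'$ of length $L$, with $1\le L\le B$. Let $X,Y$ be disjoint sets of $B$ vertices each, both disjoint from $P$, and lying within distance $r\ge1$ of $o$ and $o'$ respectively. Using at most
\[
B(L+16r)+2L^2
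\]
swaps, one can bring the tokens of $X$ to $Y$ and those of $Y$ to $X$, in some order, so that all other tokens end where they were.
\end{lemma}

The second lemma provides a timetable. Write $F_e=F_e(\nu)$, and discard the edges with $F_e=0$, which $\nu$ does not use. Each remaining edge receives the period
\[
P_e:=\frac{B}{(1+\eps)F_e}.
\]
The \emph{windows} of $e$ are the intervals $[jP_e,(j+1)P_e)$, where $j\ge0$ is an integer and $jP_e\le1+\eps$. Their number is at most
\begin{equation}\label{eq:windows}
(1+\eps)^2F_e/B+1 .
\end{equation}

For each token $v$ choose a path $w_v$ with law $\nu_v$ and a time $t_v$ uniform in $[0,1]$, all choices being independent. The token is \emph{slow} if $\del(w_v):=\sum_{e\in w_v}P_e>\eps$. Suppose that $v$ is not slow and that $w_v$ has edges $e_1,\dots,e_k$, in this order. Put
\begin{equation}\label{eq:nominal}
s_1:=t_v,\qquad s_{i+1}:=s_i+P_{e_i}\quad(1\le i\le k).
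\end{equation}
These times lie in $[0,1+\eps]$. We \emph{book} $v$ on the window of $e_i$ containing $s_i$, in the direction in which $w_v$ crosses $e_i$.

We also set aside some room in each cell. Let $\rho:=\lceil5\sqrt{\sigma\log N}\rceil$. Fix a set $Z_h$ with $X_h\subset Z_h\subset V_h$ and $|Z_h|=\min\{|V_h|,|X_h|+\rho\}$, and put $U_h:=V_h\setminus Z_h$.

\begin{lemma}[Timetable]\label{lem:time}
With probability at least $\frac12$, the following all hold:
\begin{enumerate}
\item every window has at most $B$ bookings in each direction;
\item at most $4\kappa|H|B/\eps$ tokens are slow;
\item for every $h$ and every $s\ge0$,
\[
\#\{v\in U_h:t_v>s\}+\#\{v:\pi(v)\in U_h,\ t_v\le s\}<|U_h|+\rho .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a window of $e$ and an arc $a$ of $e$. A path uses $a$ at most once. Given $w_v$, the relevant time $s_i$ is $t_v$ plus a constant, so it falls in the window with probability at most $P_e$. The number of bookings is thus a sum of independent indicators with mean at most $P_e\nu(a)\le B/(1+\eps)$. By \eqref{eq:chernoff}, it exceeds $B$ with probability at most $e^{-\eps^2B/6}\le N^{-5}$. Since $F_e\le N$, each edge has at most $5N$ windows, and $H$ has at most $N^2$ arcs. Hence (1) fails with probability at most $5N^{-2}$.

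The graph $H$ has at most $\kappa|H|/2$ edges, so
\[
\E\sum_v\del(w_v)\le\sum_e2F_eP_e\le\kappa|H|B .
\]
By Markov's inequality, (2) fails with probability at most $\frac14$.

For (3) we may assume that $U_h\neq\emptyset$ and $s\le1$. Apply \eqref{eq:dkw} with $\lambda=\rho/3$ to the two samples $(t_v)_{v\in U_h}$ and $(t_v)_{\pi(v)\in U_h}$. Both have size $M=|U_h|\le\sigma$. Outside an event of probability $4N^{-5}$, the two terms in (3) are at most $M(1-s)+\rho/3$ and $Ms+\rho/3$ for all $s$. Hence (3) fails with probability at most $4N^{-4}$.

Finally $N\ge|X_h|\ge5$, so the three probabilities add up to less than $\frac12$.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:main}]
Fix choices $(w_v,t_v)$ satisfying lemma \ref{lem:time}. A token $v$ is a \emph{traveller} if it is not slow and both $v$ and $\pi(v)$ belong to $\bigcup_hU_h$. All other tokens are \emph{fillers}. Their number is at most
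\begin{equation}\label{eq:fillers}
2|H|\big((4\kappa+1)B+\rho\big)+4\kappa|H|B/\eps .
\end{equation}
Initially the depots contain only fillers. A traveller whose path $w_v$ has no edge is already in its target cell, and is left in place. For the other travellers we perform three kinds of operations, in order of time. At equal times, departures come first.
\begin{itemize}
\item \emph{Departure.} At time $t_v$, exchange $v$ with a filler in the depot $X_{h(v)}$.
\item \emph{Crossing.} At the right endpoint of each window of $e=hh'$, take the travellers booked on it from $h$ to $h'$, and add fillers of $X_h$ to reach $B$ tokens. Do the same in $X_{h'}$ for the opposite direction. Apply lemma \ref{lem:batch} to these two sets and the highway of $e$.
\item \emph{Arrival.} Immediately after its last crossing, exchange $v$ with a filler in $V_h\setminus X_h$, where $h=h(\pi(v))$.
\end{itemize}
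Each operation leaves the tokens not named in it where they were. We check, by induction along the sequence of operations, that each of them is possible.

First, the booked travellers are in the right depot. In the notation of \eqref{eq:nominal}, a traveller crosses $e_i$ at a time $c_i\in(s_i,s_{i+1}]$. Thus $t_v<c_1<\dots<c_k$, and its operations occur in the order prescribed by its path.

Second, the depots contain enough fillers. Suppose that a traveller is in $X_h$ at time $s$, or enters it at that time. Then $s\in[s_i,s_{i+1}]$ for some edge $e_i$ of its path incident to $h$. Indeed, this holds with $i=1$ before its first crossing and with $i=k$ just after its last one. Between the crossings of $e_{i-1}$ and $e_i$ we have $s\in[s_{i-1},s_{i+1}]$, and both edges are incident to $h$. Consequently the traveller is booked on a window of an edge $e$ at $h$ which meets $[s-P_e,s]$. There are at most $2\kappa$ such windows, each with at most $2B$ bookings by (1). So $X_h$ never contains more than $4\kappa B$ travellers, and always contains at least $B$ fillers. This suffices for departures and crossings.

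Third, consider an arrival in the cell $V_h$ at time $s$. Then $U_h\ne\emptyset$, so $|V_h\setminus X_h|=|U_h|+\rho$. Every traveller $v$ currently in $V_h\setminus X_h$ satisfies either $v\in U_h$ and $t_v>s$, or $\pi(v)\in U_h$ and $t_v\le s$. This includes the travellers that are left in place. By (3), the set $V_h\setminus X_h$ contains a filler.

After the last operation every traveller is in its target cell, hence within distance $R$ of its target. Every filler is within distance $D$ of its target. We finish by applying theorem \ref{th:miltzow} to the remaining permutation.

It remains to count the swaps. By \eqref{eq:windows} and lemma \ref{lem:batch}, the crossings of $e$ cost at most
\[
\Big(\frac{(1+\eps)^2F_e}B+1\Big)\big(B(b_e+16r)+2b^2\big)
\le(1+\eps)^2\Big(b_e+16r+\frac{2b^2}B\Big)F_e+19BD ,
\]
where we used $r\le D$ and $b\le\min\{B,D\}$. Departures and arrivals cost at most $4NR$ in total. The final step costs at most $2NR$ plus $2D$ times \eqref{eq:fillers}. Adding these contributions gives \eqref{eq:main}.
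\end{proof}

This proof is a randomized algorithm. The conditions of lemma \ref{lem:time} can be tested in polynomial time, and the choices are repeated until they hold. The times $t_v$ enter only through comparisons, so their binary digits can be drawn as needed.

\section{Tightness of the relaxation on grids}\label{sec:grid}

In this section $d\ge2$ is fixed and $G$ is the grid on $V=\{0,\dots,n-1\}^d$, with $n\ge2$. Thus $N=n^d$ and $D=d(n-1)$. The letter $C$ and the $O$-notation refer to constants depending only on $d$. We set $\theta:=2/(d+2)$.

\begin{theorem}\label{th:grid}
For every permutation $\pi$ of $V$ and every $0<\eps\le1$,
\begin{equation}\label{eq:grid}
\Lambda(\pi)\le|\pi|\le(1+\eps)\Lambda(\pi)+Cn^d\big(\eps^{-3}+\eps^{-1}n^\theta+n^\theta\sqrt{\log n}\big).
\end{equation}
A swap sequence satisfying the upper bound can be found in expected polynomial time. In particular,
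\begin{equation}\label{eq:additive}
|\pi|=\Lambda(\pi)+O(n^{d+3/4}).
\end{equation}
\end{theorem}

Since $\Lambda(\pi)\ge\Delta(\pi)/2$, letting $\eps$ tend to zero slowly gives the ratio $1+o(1)$ whenever $\Delta(\pi)/(Nn^\theta\sqrt{\log n})\to\infty$.

We first show that passing to a coarser grid costs little. Let $b\le n$ be a positive integer, let $k=\lfloor n/b\rfloor$, and let $H$ be the grid on $\{0,\dots,k-1\}^d$. For $\tau\in\{0,\dots,b-1\}$ define $q_\tau:V\to H$ by
\[
q_\tau(x)_i:=\min\{\lfloor(x_i+\tau)/b\rfloor,\,k-1\}.
\]
The cells are the fibres of $q_0$. They are boxes with sides between $b$ and $2b$.

\begin{lemma}\label{lem:coarse}
There is a coarse flow $\nu$ for $\pi$ with $\A(\nu)\le\Lambda(\pi)/b+2dN$.
\end{lemma}

\begin{proof}
Let $\mu$ solve problem \ref{prob:gen}. The map $q_\tau$ sends each edge of $G$ to a vertex or to an edge of $H$, so it sends $\mu$ to a family $\mu^\tau$ of measures on walks of $H$. The load of an arc of $H$ is the sum of the loads of the arcs sent onto it. A maximum of two sums is at most the sum of the maxima, so
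\[
\A(\mu^\tau)\le\sum_{e\text{ not collapsed by }q_\tau}F_e(\mu).
\]
An edge in direction $i$ with lower endpoint $x$ is collapsed unless $b$ divides $x_i+1+\tau$, which happens for only one $\tau$. Averaging over $\tau$, we find one with $\A(\mu^\tau)\le\Lambda(\pi)/b$.

The points $q_\tau(v)$ and $q_0(v)$ are at distance at most $d$. We may therefore correct the endpoints by adding at most $2d$ steps to each walk. This raises $\A$ by at most $2dN$. Erasing loops gives $\nu$.
\end{proof}

\begin{proof}[Proof of theorem \ref{th:grid}]
The lower bound is in proposition \ref{prop:lower}. For the upper bound it suffices to treat $\eps\le\eps_0(d)$ and to obtain the factor $1+C\eps$, since we can then replace $\eps$ by a small constant multiple of it. Put
\[
b:=\lceil\eps^{-3}+\eps^{-1}n^\theta\rceil,\qquad B:=\lceil b/\eps\rceil .
\]
If $n<2b$, or if $n$ is below a constant depending on $d$, then theorem \ref{th:miltzow} gives $|\pi|\le2dNn\le CNb$ and we are done. We may thus assume that $n\ge2b$ and that $\eps^2B\ge\eps b\ge n^\theta\ge30\log N$.

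We use the cells of lemma \ref{lem:coarse}, with $\kappa=2d$, $R=2db$ and $\sigma=(2b)^d$. The hubs are $o_h=bh$, and the highways are the straight segments of length $b$ between neighbouring hubs. Since $b^{d-1}\ge\eps^{-3(d-1)}\ge\eps^{-(d+1)}$, we have $B\le2b/\eps\le2(\eps b)^d$. Therefore
\[
s:=\big\lceil((8d+1)B)^{1/d}\big\rceil\le C\eps b<b
\]
if $\eps_0$ is small enough. Choose $X_h\subset bh+\{1,\dots,s\}^d$, and let $r=ds\le D$. No coordinate of a depot vertex is divisible by $b$. As $d\ge2$, every highway vertex has such a coordinate. So the highways avoid the depots, and we have a hub system.

We have $b_e+16r+2b^2/B\le(1+C\eps)b$ and $|H|\le Nb^{-d}$. Proposition \ref{prop:main} and lemma \ref{lem:coarse} give
\[
|\pi|\le(1+C\eps)\Lambda(\pi)+CN\big(b+\eps^{-2}nb^{1-d}+nb^{-d/2}\sqrt{\log n}\big).
\]
Because $b\ge n^\theta/\eps$ and $d\ge2$,
\[
\eps^{-2}nb^{1-d}\le\eps^{d-3}n^{(4-d)/(d+2)}\le\eps^{-1}n^\theta,\qquad nb^{-d/2}\le n^\theta .
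\]
This proves \eqref{eq:grid}. The flow $\mu$ is obtained by linear programming and path decomposition, and $\tau$ by trying all values, which proves the algorithmic statement. For \eqref{eq:additive}, take $\eps=n^{-1/4}$ and use $\theta\le\frac12$ and $\Lambda(\pi)\le dNn$.
\end{proof}

\subsection{The diameter and the average distance}

\begin{corollary}\label{cor:diam}
For the grid of side $n$ in dimension $d\ge2$, and for $\pi$ uniformly random,
\[
\delta(G)=\frac d4n^{d+1}+O(n^{d+3/4}),\qquad \E|\pi|=\frac d6n^{d+1}+O(n^{d+3/4}).
\]
\end{corollary}

\begin{proof}
Taking $c_i=\lfloor n/2\rfloor$ in \eqref{eq:center} gives $\Lambda(\pi)\le dn^{d-1}\lfloor n^2/4\rfloor$ for every $\pi$. For the reflection $x_i\mapsto n-1-x_i$ of all coordinates, $\Delta(\pi)/2$ equals this number. The first formula follows from \eqref{eq:lower} and \eqref{eq:additive}.

For the second, fix geodesics $g_{uv}$ from $u$ to $v$ such that $g_{vu}$ is the reverse of $g_{uv}$. Let $\mu$ send $v$ along $g_{v\pi(v)}$. Orient each edge $e$, and let $m^e_{uv}\in\{0,\pm1\}$ be the signed number of traversals of $e$ by $g_{uv}$. Then
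\[
\A(\mu)=\frac{\Delta(\pi)}2+\frac12\sum_e|S_e|,\qquad S_e:=\sum_vm^e_{v\pi(v)} .
\]
The matrix $m^e$ is antisymmetric, so $\E S_e=0$. Also $\sum_e\sum_{u,v}(m^e_{uv})^2\le N^2D$. By \eqref{eq:hoeffding} and the Cauchy--Schwarz inequality,
\[
\sum_e\E|S_e|\le\Big(\frac{dN\cdot N^2D}{N-1}\Big)^{1/2}=O(N\sqrt n).
\]
Hence $\E\Lambda(\pi)=\E\Delta(\pi)/2+O(N\sqrt n)$. Since $\E\Delta(\pi)=dN(n^2-1)/(3n)$, we conclude by \eqref{eq:additive}.
\end{proof}

\subsection{The continuum limit}
Let $Q=[0,1]^d$, and let $\alpha:Q\to[0,1]^d$ be continuous. A segment parallel to the $i$th axis costs the integral of $\alpha_i$ along it when traversed in the positive direction, and the integral of $1-\alpha_i$ otherwise. Let $c_\alpha(x,y)$ be the infimum of the cost of polygonal paths in $Q$ from $x$ to $y$ made of such segments. For a probability measure $\gamma$ on $Q\times Q$ set
\[
W(\gamma):=\sup_\alpha\int c_\alpha\,\mathrm d\gamma .
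\]
The functions $c_\alpha$ are uniformly bounded, and $1$-Lipschitz for the $\ell^1$ norm. So $W$ is convex and weakly continuous. Let $\gamma_\pi:=N^{-1}\sum_v\delta_{(v/n,\pi(v)/n)}$ be the empirical measure of the initial and final positions.

\begin{theorem}\label{th:limit}
For every $\pi$ we have $|\pi|=n^{d+1}W(\gamma_\pi)+O(n^{d+3/4})$. In particular, if $\gamma_{\pi_n}$ converges weakly to $\gamma$ as the side $n$ tends to infinity, then $|\pi_n|/n^{d+1}\to W(\gamma)$.
\end{theorem}

\begin{proof}
By \eqref{eq:additive}, it suffices to show that $0\le\Lambda(\pi)-nNW(\gamma_\pi)\le2dN$.

Given $\alpha$, let $\ell(u,v)$ be $n$ times the cost of the segment from $u/n$ to $v/n$. This is a toll, and $\dist_\ell(u,v)\ge nc_\alpha(u/n,v/n)$ for all $u,v\in V$. The first inequality follows from \eqref{eq:lower}.

Conversely, let $\ell$ be an optimal toll in \eqref{eq:lower}. Let $p:\mathbb Z^d\to V$ be the nearest point projection. Extend $\ell$ to the arcs of $\mathbb Z^d$ by $\ell(u,v):=\ell(pu,pv)$ if $pu\ne pv$, and by $\frac12$ otherwise. Projecting a walk by $p$ does not increase its toll. Let $\xi_1,\dots,\xi_d$ be independent with density $\psi(t)=\max\{1-|t|,0\}$, and put $q(x)_i:=\lfloor nx_i+\xi_i\rfloor$. With $\mathbf e_i$ the $i$th basis vector, define
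\[
\alpha_i(x):=\sum_{u\in\mathbb Z^d}\ell(u,u+\mathbf e_i)\,\psi(u_i+1-nx_i)\prod_{j\ne i}\mathbb P\big(q(x)_j=u_j\big).
\]
The weights multiplying $\ell$ are continuous, nonnegative and locally finite, and they sum to one. So $\alpha$ is a continuous map into $[0,1]^d$.

The random map $q$ sends the segment from $x$ to $x+s\mathbf e_i$, with $s>0$, to a straight lattice path. This path uses the arc $(u,u+\mathbf e_i)$ with probability
\[
n\int_0^s\psi\big(u_i+1-n(x_i+t)\big)\,\mathrm dt\ \prod_{j\ne i}\mathbb P\big(q(x)_j=u_j\big).
\]
Its expected toll is therefore $n$ times the cost of the segment. The same holds for the reversed segment, and hence for polygonal paths. For $v\in V$, the point $p(q(v/n))$ is within distance $d$ of $v$. It follows that $nc_\alpha(u/n,v/n)\ge\dist_\ell(u,v)-2d$. Summing over the pairs $(v,\pi(v))$ gives the second inequality.
\end{proof}

\section{Transpositions of bounded span}\label{sec:span}

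Now let $G$ be the $m$th power of a path. That is, $V=\{0,\dots,n-1\}$, and $i\ne j$ are adjacent when $|i-j|\le m$. Write $\delta(n,m)=\delta(G)$ and $\Phi(\pi):=\sum_i|\pi(i)-i|$.

\begin{theorem}\label{th:span}
There is an absolute constant $C$ such that, for $1\le m<n$ and every $\pi$,
\[
\frac{\Phi(\pi)}{2m}\le|\pi|\le\frac{\Phi(\pi)}{2m}+C\eps\frac{n^2}m,\qquad\eps:=\min\{m,n/m\}^{-1/3}.
\]
Consequently $\delta(n,m)=(\frac14+O(\eps))\,n^2/m$.
\end{theorem}

\begin{proof}
A swap changes $\Phi$ by at most $2m$, which gives the lower bound. The last assertion follows from the first, since $\max\Phi=\lfloor n^2/2\rfloor$.

Put $L=n/m$, so that $L/2\le D\le2L$. Theorem \ref{th:miltzow} gives $|\pi|\le4nL$. We may therefore assume that $\eps$ is below a small absolute constant. Note that $m,L\ge\eps^{-3}$ and $n\ge\eps^{-6}$. Set
\[
b:=\lceil\eps L\rceil,\qquad B:=\lceil\eps^2bm\rceil .
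\]
Then $\eps^{-2}\le b\le2\eps L\le D$ and $b/\eps\le B\le2\eps^2bm$. Moreover $\eps^2B\ge\eps^5n\ge n^{1/6}\ge30\log n$.

Let $H$ be the path on $\{0,\dots,k-1\}$, where $k=\lfloor n/(bm)\rfloor$, and put $h(i)=\min\{\lfloor i/(bm)\rfloor,k-1\}$. We take $\kappa=2$, $R=2b$ and $\sigma=2bm$. The hubs are $o_h=hbm$. The highways are the arithmetic progressions of step $m$ between consecutive hubs, and have length $b$. The depot $X_h$ consists of the first $9B$ vertices of $V_h$ that are not divisible by $m$. These lie among the first $18B+1\le bm$ vertices of the cell. So we can take $r=\lceil18B/m\rceil\le37\eps^2b$, and we have a hub system.

Let $\nu$ send each token along the unique path of $H$ between its two cells. Since $\pi$ is a permutation, the two loads of each edge of $H$ are equal. Thus
\[
\A(\nu)=\frac12\sum_i|h(\pi(i))-h(i)|\le\frac{\Phi(\pi)}{2bm}+\frac n2 .
\]
Proposition \ref{prop:main} now yields
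\[
|\pi|\le(1+C\eps)\Big(\frac{\Phi(\pi)}{2m}+\frac{nb}2\Big)+12nb+CnL\Big(\frac B{\eps bm}+\sqrt{\frac{\log n}{bm}}\Big).
\]
Here $\Phi(\pi)/m\le nL$, $nb\le2\eps nL$ and $B/(\eps bm)\le2\eps$. Finally $\eps^2bm\ge\eps^3n\ge\sqrt n\ge\log n$, so the square root is at most $\eps$.
\end{proof}

\section{Transposition trees}\label{sec:trees}

Consider a sequence of trees, with $N$ vertices and diameter $D\ge1$; the index is omitted. We call the sequence \emph{thick} if $D=o(N)$ and, for every $\eta>0$, there is $c(\eta)>0$ such that eventually every ball of radius $\eta D$ contains at least $c(\eta)N$ vertices. This forces $D\to\infty$.

\begin{theorem}\label{th:trees}
For a thick sequence of trees $G$ we have $|\pi|=\Delta(\pi)/2+o(ND)$, uniformly in $\pi$, and
\begin{equation}\label{eq:tree}
\delta(G)=(1+o(1))\min_{c\in V}\sum_v\dist(v,c).
\end{equation}
\end{theorem}

\begin{proof}
Fix $0<\eta<\frac12$, and let $Y$ be a maximal set of vertices at mutual distances greater than $\eta D$. The balls of radius $\eta D/2$ around its points are disjoint. So eventually $|Y|\le K:=\lceil1/c(\eta/2)\rceil$.

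The hubs are the points of $Y$ and the branch points of the subtree spanned by $Y$. There are at most $2K$ of them. Two hubs are adjacent in $H$ if the path between them contains no other hub, and this path is their highway. Then $H$ is a tree, and the highways along a path of $H$ form a geodesic of $G$. Take
\[
\kappa=2K,\qquad b=D,\qquad r=\eta D/K,\qquad B=\big\lceil\sqrt{N(D+\log N)}\big\rceil .
\]
We have $B=o(N)$ and $D+\log N=o(B)$. The highways contain $O(D)$ vertices, whereas each ball of radius $r$ contains at least $c(\eta/K)N$ vertices. So eventually we can choose pairwise disjoint depots as in definition \ref{def:hub}. Put each depot in the cell of its hub, and assign every other vertex to a nearest hub. Then $V_h$ lies within distance $\eta D$ of $o_h$, and we can take $R=2\eta D$ and $\sigma=N$.

Let $\nu$ send each token along the unique path of $H$ between its two cells. Each edge of $H$ splits $V$ into two sets, between which $\pi$ moves equally many tokens in both directions. Hence
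\[
\sum_eb_eF_e(\nu)=\frac12\sum_v\dist\big(o_{h(v)},o_{h(\pi(v))}\big)\le\frac{\Delta(\pi)}2+\eta ND,
\qquad\sum_eF_e(\nu)\le KN .
\]
Apply proposition \ref{prop:main} with $\eps=\eta$. It gives $|\pi|\le\Delta(\pi)/2+C\eta ND+o(ND)$, with $C$ absolute. As $\eta$ is arbitrary, this and theorem \ref{th:miltzow} prove the first assertion.

Let $\Sigma$ be the minimum in \eqref{eq:tree}. The triangle inequality gives $\Delta(\pi)\le2\Sigma$ for all $\pi$. Let $c$ be a centroid, so that every component of $G-c$ has at most $\lfloor N/2\rfloor$ vertices. List $c$ and then the components one after another, and let $\pi$ shift this list cyclically by $\lfloor N/2\rfloor$. No vertex is mapped into its own component, so $\Delta(\pi)=2\sum_v\dist(v,c)\ge2\Sigma$. Thus $\delta(G)=\Sigma+o(ND)$.

Finally, every vertex has another at distance at least $D/2$. The ball of radius $D/4$ around the latter shows that $\Sigma\ge c(1/4)ND/4$ eventually. This proves \eqref{eq:tree}.
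\end{proof}

\begin{corollary}\label{cor:random}
Let $G$ be a uniformly random tree on $N$ labelled vertices. Then the ratio of $\delta(G)$ to $\min_c\sum_v\dist(v,c)$ tends to $1$ in probability.
\end{corollary}

\begin{proof}
Divide the distances by $\sqrt N$ and equip $G$ with the uniform measure. By Aldous's theorem \cite{Aldous} (see also \cite{LeGall}), this space converges in law, for the Gromov--Hausdorff--Prokhorov topology, to the Brownian continuum random tree. Almost surely the limit is compact, has positive diameter, and carries a probability measure of full support.

By Skorokhod's representation theorem we may assume almost sure convergence. Then $D/\sqrt N$ has a positive finite limit. In the limit space the measure of the balls of any fixed radius is bounded below, by compactness and full support. Such lower bounds pass to the approximating spaces after doubling the radius. So the sequence is almost surely thick, and theorem \ref{th:trees} applies.
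\end{proof}

\section{Two examples}\label{sec:examples}

\subsection{The relaxation is not tight on a path}
For the reversal of a path with $n$ vertices, $|\pi|=\binom n2$ is the number of inversions. On the other hand, \eqref{eq:lower} and \eqref{eq:center} give $\Lambda(\pi)=\lfloor n^2/4\rfloor$. So theorem \ref{th:grid} fails for $d=1$, and the hypothesis $D=o(N)$ cannot be removed from theorem \ref{th:trees}.

\subsection{The displacement does not suffice on a grid}
Centre the $n\times n$ grid so that it lies in $[-a,a]^2$, where $a=(n-1)/2$. Let $\pi$ translate each of the four $j\times j$ corner blocks to the next corner counterclockwise, and fix all other vertices. With $u\wedge v=u_1v_2-u_2v_1$, consider the toll
\[
\ell(u,v):=\frac12\Big(1+\frac{u\wedge v}{2a}\Big).
\]
Take a walk from $(a,-a)$ to $(a,a)$. Let $a-s$ be its least first coordinate, and let $t$ be its number of downward steps. It has at least $2a+2t+2s$ steps. Summation by parts over its steps $(u,v)$ gives
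\[
\sum u\wedge v=2\sum u_1(v_2-u_2)-2a^2\ge2\big((a-s)(2a+t)-at\big)-2a^2=2a^2-4as-2st .
\]
Twice its toll is thus at least $3a+2t-st/a\ge3a$, because $s\le2a$. By rotational symmetry and the triangle inequality, every moved token satisfies $\dist_\ell(v,\pi(v))\ge\frac34(n-1)-4j$, while $\dist(v,\pi(v))=n-j$. Hence $|\pi|\ge\Lambda(\pi)\ge(\frac34-O(j/n))\Delta(\pi)$. For $j$ a small fixed fraction of $n$, the gap between $|\pi|$ and $\Delta(\pi)/2$ is therefore of order $n^3$.

\section{Outlook}\label{sec:outlook}

The following questions are not resolved by our method.
\begin{itemize}
\item \emph{The additive term.} We do not know the order of $\max_\pi(|\pi|-\Lambda(\pi))$ on grids, nor whether the ratio $1+\eps$ can be achieved on all grid instances.
\item \emph{Fixed span.} For fixed $m$, theorem \ref{th:span} determines $\delta(n,m)/n^2$ only up to a factor $1+O(m^{-1/3})$.
\item \emph{Parallel swaps.} Our tokens spend most of their time waiting. The construction therefore gives no information on the least number of rounds when disjoint swaps may be made simultaneously, as in \cite{ACG}.
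\end{itemize}

\appendix

\section{Proof of lemma \ref{lem:batch}}

\begin{proof}
Let $k=\lfloor(L+1)/2\rfloor$, and let $p_0=o,p_1,\dots,p_{2k-1}$ be the first $2k$ vertices of $P$. At most the last vertex of $P$ is omitted. So $X$ and $Y$ lie within distance $r+1\le2r$ of $p_0$ and $p_{2k-1}$ respectively.

A \emph{tick} consists of the swaps on the edges $p_ip_{i+1}$ with $i$ even, followed by those with $i$ odd. It uses $2k-1\le L$ swaps, and moves the tokens one step along the cycle
\[
p_0\to p_2\to\dots\to p_{2k-2}\to p_{2k-1}\to p_{2k-3}\to\dots\to p_1\to p_0 .
\]
A token placed at either end thus reaches the other end after exactly $k$ ticks, and visits neither end in between.

Write $X=\{x_0,\dots,x_{B-1}\}$ and $Y=\{y_0,\dots,y_{B-1}\}$, with indices taken modulo $B$, and note that $k\le B$. For $t=0,\dots,B+k-1$, exchange the tokens at $p_0$ and $x_t$, and exchange the tokens at $p_{2k-1}$ and $y_t$. Perform one tick between consecutive values of $t$.

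For $0\le t<B$, the original token of $x_t$ is placed at $p_0$ at step $t$. At step $t+k$ it is at $p_{2k-1}$, and is moved to $y_{t+k}$. It stays there, since that vertex is not visited again: $t+k+B>B+k-1$. Thus $Y$ ends up holding the original tokens of $X$. By symmetry, $X$ ends up holding those of $Y$. The vertices $p_i$ then hold their own original tokens in some order, and we restore them by at most $k(2k-1)\le L^2$ swaps.

The ticks cost at most $(B+k)L\le BL+L^2$ swaps. There are $2(B+k)\le4B$ exchanges, each costing at most $4r$ swaps. The total is at most $B(L+16r)+2L^2$.
\end{proof}

\end{document}
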